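\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\title{Universality in the homotopy theory of Hopf Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Rems}[Lem]{Remarks}
\newtheorem{Expl}[Lem]{Example}

\newcommand\pf{\begin{proof}}
\newcommand\epf{\end{proof}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\sGal{\operatorname{sGal}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{{\operatorname{id}}}
\newcommand\can{{\operatorname{can}}}
\newcommand\sH{\mathsf{H}}
\newcommand\sA{\mathsf{A}}
\newcommand\HH{\mathcal{H}}
\renewcommand\o{\otimes}
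\newcommand\sw[1]{{}_{(#1)}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\noindent
{\sc Abstract}.
{\it Every nonempty affine open subset of an affine space is the moduli space of Galois objects of a finite-dimensional triangular Hopf algebra. This disproves a conjecture of Meir. In odd characteristic every nonempty affine scheme of finite type is the moduli space of Galois objects of a finite-dimensional Hopf algebra. We deduce that the homotopy classes of points of any affine variety occur as homotopy classes of Galois objects, and that there is a finite-dimensional complex Hopf algebra for which homotopy equivalence of Galois objects is undecidable.}

\bigskip\noindent
{\sc Titre} : {\bf Universalit\'e en th\'eorie homotopique des extensions de Hopf Galois}

\bigskip\noindent
{\sc R\'esum\'e}.
{\it Tout ouvert affine non vide d'un espace affine param\`etre les objets galoisiens d'une alg\`ebre de Hopf de dimension finie. Il en r\'esulte que l'homotopie des objets galoisiens est ind\'ecidable.}

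\bigskip\noindent
{\sc Mots-cl\'es:} objet galoisien, alg\`ebre de Hopf, homotopie, espace de modules, ind\'ecidabilit\'e

\section*{Introduction}

This article asks how hard it can be to classify Hopf Galois extensions up to homotopy. The homotopy relation was defined by Kassel \cite{K} and developed by Kassel and Schneider \cite{KS}, in the hope that it would turn a difficult classification into a tractable one. They proved that the set of homotopy classes is unchanged by twisting the Hopf algebra, and that for a graded Hopf algebra it depends only on the part of degree zero. This reduces the Drinfeld-Jimbo quantum groups to group algebras (see also \cite{Au}). By a theorem of Angiono and Garc\'{\i}a Iglesias \cite{AG}, the same reduction applies to all finite-dimensional complex pointed Hopf algebras whose group-like elements commute. These therefore have finitely many homotopy classes of Galois objects.

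For an arbitrary finite-dimensional Hopf algebra $H$ over an algebraically closed field of characteristic zero, Meir \cite{Me} showed that the isomorphism classes of Galois objects form an affine variety $X_H$. Its points are also the equivalence classes of 2-cocycles on $H$, or of Drinfeld twists of $H^*$. He conjectured that $X_H$ is always a disjoint union of affine spaces. One would then expect the homotopy classes to be its finitely many components.

We prove that neither classification is tractable in general. Let $V$ be a nonempty affine open subset of an affine space or, in odd characteristic, any nonempty affine scheme of finite type. Our main result (Theorem~\ref{main}) provides a finite-dimensional Hopf algebra $H$ and an integer $r$ such that the central $H$-Galois extensions of every commutative algebra $R$ are classified by
$$\Gal_R(H)\cong V(R)\times H^1(R,\mu_r).$$
In particular, the Galois objects over the ground field are exactly the points of $V$. The statement in odd characteristic is a form of Murphy's law in the sense of Vakil \cite{Vak}.

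Section~1 contains the facts on Galois objects and superalgebras that we need.

In Section~2 we attach a Hopf algebra to a representation of a finite group, a subrepresentation $M$, and a vector space complement $N$ of $M$. We classify its Galois objects over every base in terms of the invariant complements of $N$. In characteristic zero these Hopf algebras belong to the triangular families of \cite{AEG}, \cite{EG}. Clifford algebras occur as Galois objects of untwisted supergroup algebras in \cite{PO}, \cite{BC}, and module categories over these algebras are classified in \cite{EO}. We were guided by the use of Lagrangian subspaces in \cite{Mo}, \cite{BN}. The point of our construction is that $N$ need not be invariant, so that transversality to $N$ can be a condition of arbitrarily high degree.

In Section~3 we prove the main result, using devices due to Valiant \cite{Val} and Reineke \cite{R}.

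Section~4 is about homotopy. For every affine variety $V$ there is a finite-dimensional triangular Hopf algebra $H$ with natural injections
$$\overline V(R)\longrightarrow \HH_R(H)$$
for all reduced $R$, where $\overline V(R)$ is the set of $R$-points of $V$ up to polynomial homotopy. It follows that for a suitable fixed complex $H$ no algorithm decides whether a Galois object is homotopically trivial, although isomorphism is decidable. The homotopy classification of maps between finite polyhedra also embeds into the theory.

Finally, in Section~5 we show that every affine scheme of finite type is a retract of the functor of Galois objects of a Noetherian \emph{pointed} Hopf algebra, finite-dimensional in odd characteristic. So the reduction to a group algebra found in \cite{KS} can fail for pointed Hopf algebras to an arbitrary extent.
\medskip

The ground field $k$ is algebraically closed of characteristic $\neq2$. The letter $R$ denotes a commutative $k$-algebra, and $P_R=R\o P$ for a vector space $P$. We write $C_n$ for the cyclic group of order $n$ and $|x|$ for the parity of a homogeneous element. Tensor products of superalgebras are multiplied with the sign rule. Statements of \cite{KS} are numbered as in the arXiv version.

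\section{Galois objects and superalgebras}

Let $H$ be a Hopf algebra. An \emph{$H$-Galois object over $R$} is a faithfully flat $R$-algebra $A$, with an $R$-linear comodule algebra structure $\delta:A\to A\o H$, such that
$$\can:A\o_RA\to A\o H,\quad x\o y\mapsto(x\o1)\delta(y),$$
is bijective. Its algebra of coinvariants is then $R$. Thus we consider central extensions only. We write $\Gal_R(H)$ for the set of isomorphism classes, which is $\operatorname{CGal}_R(H)$ in \cite{KS}.

Let $F$ be a functor from commutative $k$-algebras to sets. Two elements of $F(R)$ are \emph{homotopy equivalent} if they are joined by a chain of elements of $F(R[t])$, evaluated at $t=0$ and $t=1$. Let $\overline F(R)$ be the set of equivalence classes. Using constant homotopies one sees that $\overline{F\times F'}=\overline F\times\overline{F'}$. For $F(R)=\Gal_R(H)$ we denote $\overline F(R)$ by $\HH_R(H)$. This is the set $\HH_R(R\o H/R)$ of \cite{KS}.

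The same definitions apply to a Hopf superalgebra $\sH$. We require that $R$ be even and that all structure maps and morphisms be even, and we write $\sGal_R(\sH)$ for the set of isomorphism classes.

\begin{Lem}\label{descent}
Let $\sA$ be an $\sH$-Galois object over $R$.
\begin{enumerate}
\item Let $P$ be a right $\sA$-supermodule with an $\sH$-coaction $\rho$ such that $\rho(pa)=\rho(p)\delta(a)$. Then the map $P^{\operatorname{co}\sH}\o_R\sA\to P$ is bijective.
\item Every morphism from $\sA$ to a Galois object over $R$ is bijective.
\item If $C\subset\sH$ is a finite-dimensional graded right subcomodule containing $1$, there is an even colinear map $\gamma:C\to\sA$ with $\gamma(1)=1$.
\end{enumerate}
\end{Lem}

\pf
(1) The Galois map turns $\rho$ into a descent datum for the faithfully flat extension $R\to\sA$, exactly as in the even case \cite{S}.

(2) Apply (1) to the target.

(3) By flatness, $\sA\o_R\Hom^{\sH}(C,\sA)\cong\Hom^{\sH}(C,\sA\o\sH)\cong\Hom(C,\sA)$. Hence evaluation at $1$, which maps $\Hom^{\sH}(C,\sA)$ to $R$, becomes surjective after tensoring with $\sA$. So it is surjective. Take the even part of a preimage of $1$.
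\epf

The \emph{bosonization} of $\sH$ is the ordinary Hopf algebra $H=\sH\oplus\sH u$, where $u$ is group-like, $u^2=1$, and
$$uh=(-1)^{|h|}hu,\qquad \Delta_H(h)=h\sw1\o u^{|h\sw1|}h\sw2\qquad(h\in\sH).$$
Let $\chi$ be the character $hu^j\mapsto(-1)^j\varepsilon(h)$ of $H$. Recall that $\sH$-comodule superalgebras are the same as $H$-comodule algebras. The $H$-coaction is $a\mapsto a\sw0\o u^{|a\sw0|}a\sw1$, and the parity automorphism is recovered from it by applying $\id\o\chi$.

\begin{Lem}\label{boson}
There is a natural bijection
$$\Gal_R(H)\cong\sGal_R(\sH)\times\Gal_R(k[C_2]).$$
\end{Lem}

\pf
Let $A$ be $H$-Galois. Then $Z=\delta^{-1}(A\o k\langle u\rangle)=R\oplus Z_1$ is $k[C_2]$-Galois by \cite[Proposition~1.3]{KS}. Locally on $R$, the module $Z_1$ is generated by an element whose square lies in $R^\times$. Conjugation by such generators defines an involution $\pi$ of $A$. Put $\sigma=(\id\o\chi)\delta$. Since $(\id\o\chi)\Delta_H=(\ad u)\circ(\chi\o\id)\Delta_H$, we have
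$$\delta\sigma=(\sigma\o\ad u)\delta,\qquad \delta\pi=(\pi\o\ad u)\delta.$$
Applying $\id\o\chi$ to the second identity shows that $\sigma$ and $\pi$ commute. So $\sigma\pi$ is a colinear involution, equal to $-1$ on $Z_1$. Its fixed subalgebra $\sA$ is an $\sH$-comodule superalgebra, and $A=Z\o_R\sA$ as a superalgebra, with $Z_1$ odd.

Conversely, let $Z$ be $k[C_2]$-Galois and let $\sA$ be an $\sH$-comodule superalgebra over $R$. Then $A=Z\o_R\sA$ is an $H$-comodule algebra, faithfully flat if and only if $\sA$ is. It remains to compare the Galois maps. Put $\iota(a\o h)=a\o u^{|a|}h$. For $z\in Z$, $z'\in Z_j$ and homogeneous $x,y\in\sA$,
$$\can_A(zx\o z'y)=(-1)^{j|x|}\,(zz'\o u^{j+|x|})\;\iota\bigl(\can_{\sA}(x\o y)\bigr).$$
For each parity of $x$, the map $z\o z'\mapsto(-1)^{j|x|}zz'\o u^{j+|x|}$ is a bijection of $Z\o_RZ$ onto $Z\o k[C_2]$. Multiplication is a bijection of $(Z\o k[C_2])\o_R\iota(\sA\o\sH)$ onto $A\o H$. Hence $\can_A$ is bijective if and only if $\can_{\sA}$ is.
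\epf

\begin{Lem}\label{group}
Let $G$ be a finite group with $H_2(G,\mathbb Z)=0$ and $G^{\rm ab}\cong C_r$. Then $\Gal_R(k[G])$ is naturally isomorphic to the flat cohomology group $H^1(R,\mu_r)$.
\end{Lem}

\pf
A Galois object is a strongly $G$-graded algebra whose components are invertible $R$-modules. Zariski locally it is a twisted group algebra, with class in $H^2(G,R^\times)\cong R^\times/(R^\times)^r$. This class is killed by adjoining an $r$-th root. So the Galois objects are the twisted forms of $R[G]$, whose automorphism group is $\Hom(G,R^\times)=\mu_r(R)$.
\epf

\section{Invariant complements}

Let $T$ be a finite-dimensional representation of a finite group $\Gamma$. Let $T=M\oplus N$ be a decomposition into vector subspaces such that $M$ is $\Gamma$-stable. We assume that
\begin{equation}\label{scalar}
\text{some $z\in\Gamma$ acts on $T$ as a scalar $\zeta$ with $\zeta^2\ne1$.}
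\end{equation}
Write the action of $g\in\Gamma$ in block form as $\left(\begin{smallmatrix}a_g&b_g\\0&d_g\end{smallmatrix}\right)$.

Let $X(R)$ be the set of $\Gamma$-stable submodules of $T_R$ that are complementary to $N_R$. We identify them with the linear maps $\beta:M_R\to N_R$ of which they are the graphs. Stability reads
\begin{equation}\label{riccati}
d_g\beta=\beta(a_g+b_g\beta)\quad\text{for all }g\in\Gamma.
\end{equation}

The group $\Gamma$ acts on $W=M\oplus N^*$ by $g\cdot m=a_gm$ and $g\cdot\xi=\xi d_g^{-1}$. It acts on $\Hom(N,M)=M\o N^*$ by $g\cdot c=a_gcd_g^{-1}$. The maps $c_g=b_gd_g^{-1}$ satisfy
\begin{equation}\label{cocycle}
c_{gh}=c_g+g\cdot c_h.
\end{equation}
We regard $W$ as an odd space. For $m\in M$ and $\xi\in N^*$, the even element $1-\xi\o m$ of $\Lambda(N^*)\o\Lambda(M)$ depends multiplicatively on $m$ and on $\xi$, because $m^2=\xi^2=0$. Hence there is a unique map $J:\Hom(N,M)\to\Lambda(N^*)\o\Lambda(M)$ with
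$$J(c+c')=J(c)J(c'),\qquad J(m\xi)=1-\xi\o m.$$
If the elements of $W$ are primitive, then $J=J(c)$ satisfies
\begin{equation}\label{bichar}
(\Delta\o\id)J=J_{13}J_{23},\qquad(\id\o\Delta)J=J_{12}J_{13},
\end{equation}
and $J_{12},J_{13},J_{23}$ commute. It suffices to check this for $c=m\xi$.

Let $\sH=\Lambda(W)\rtimes\Gamma$ as a superalgebra, and put
\begin{equation}\label{coproduct}
\Delta(w)=w\o1+1\o w,\qquad\Delta(g)=J(c_g)(g\o g),
\end{equation}
with $\varepsilon(w)=0$ and $\varepsilon(g)=1$.

We shall use the following computation repeatedly. Let $\sA$ be an $R$-superalgebra and $e:W_R\to\sA$ a linear map with odd values such that
\begin{equation}\label{clifford}
e(v)e(w)+e(w)e(v)=B(v,w)\in R.
\end{equation}
Define $B^\flat:W_R\to N_R$ by $\xi(B^\flat v)=B(\xi,v)$. In $\sA\o\sH$ the element $e(\xi)\o m$ commutes with $1\o W$, and
\begin{equation}\label{bracket}
[\,e(\xi)\o m,\;e(v)\o1\,]=-B(\xi,v)\o m.
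\end{equation}
Suppose that $N^*$ is isotropic for $B$. Then we may view $J(c)$ in $\sA\o\sH$, by applying $e$ to the first factor, and \eqref{bracket} gives
\begin{equation}\label{conj}
J(c)\bigl(e(v)\o1+1\o w\bigr)J(c)^{-1}=e(v)\o1+1\o(w+cB^\flat v).
\end{equation}

Now let $\beta\in X(R)$. Let $B_\beta$ be the symmetric form on $W_R$ for which $M$ and $N^*$ are isotropic and $B_\beta(\xi,m)=\xi(\beta m)$. Let $\Cl(\beta)$ be the Clifford algebra defined by \eqref{clifford} with $B=B_\beta$. Set
$$g*m=(a_g+b_g\beta)m,\qquad g*\xi=g\cdot\xi.$$
The first formula is the action of $\Gamma$ on the graph of $\beta$. By \eqref{riccati}, $*$ preserves $B_\beta$, so it extends to $\Cl(\beta)$. Again by \eqref{riccati},
\begin{equation}\label{star}
g*v=g\cdot v+c_gB_\beta^\flat(g*v)\qquad(v\in W_R).
\end{equation}

Let $L=\bigoplus_gL_g$ be a Galois object over $R$ for the purely even Hopf superalgebra $k[\Gamma]$. Thus $L$ is a $\Gamma$-graded superalgebra with $L_1=R$, and each $L_g$ is locally generated over $R$ by a homogeneous invertible element. We define $\sA(\beta,L)=\Cl(\beta)\o_RL$, with the commutation rule
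\begin{equation}\label{crossed}
s\,e(v)=(-1)^{|s|}e(g*v)\,s\qquad(s\in L_g),
\end{equation}
and we put
\begin{equation}\label{coaction}
\delta(e(v))=e(v)\o1+1\o v,\qquad\delta(s)=J(c_g)(s\o g).
\end{equation}

\begin{Prop}\label{construct}
Formulas \eqref{coproduct} make $\sH$ a Hopf superalgebra, and formulas \eqref{coaction} make $\sA(\beta,L)$ an $\sH$-Galois object over $R$.
\end{Prop}

\pf
Write $\sA=\sA(\beta,L)$. The elements $\delta(e(v))$ satisfy \eqref{clifford}. For $s\in L_g$, formulas \eqref{conj} and \eqref{star} give
\begin{align*}
\delta(s)\delta(e(v))&=(-1)^{|s|}J(c_g)\bigl(e(g*v)\o1+1\o g\cdot v\bigr)(s\o g)\\
&=(-1)^{|s|}\delta(e(g*v))\,\delta(s).
\end{align*}
Since $g*\xi=g\cdot\xi$, we have $(s\o g)J(c)=J(g\cdot c)(s\o g)$. Together with \eqref{cocycle} this yields
\begin{equation}\label{product}
J(c_g)(s\o g)\,J(c_h)(s'\o h)=J(c_{gh})(ss'\o gh)
\end{equation}
for $s'\in L_h$. So $\delta$ is an algebra map. For $R=k$, $\beta=0$ and $L=k[\Gamma]$, this says that $\Delta$ is an algebra map. By \eqref{bichar}, both $(\delta\o\id)\delta$ and $(\id\o\Delta)\delta$ send $s$ to $J_{12}J_{13}J_{23}(s\o g\o g)$, with $J=J(c_g)$. They also agree on $e(v)$. The counit axioms are clear. Thus $\sH$ is a superbialgebra and $\sA$ is a comodule algebra.

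The $R$-module $\Cl(\beta)$ is free on the ordered monomials in a basis of $W$. Moreover, $\delta(e(w_1)\cdots e(w_q))$ is $1\o w_1\cdots w_q$ plus terms of lower degree in the second factor. So $\can$ maps $\sA\o_R\Cl(\beta)$ bijectively onto $\sA\o\Lambda(W)$. Multiplying on the right by $\delta(s)$, for a local generator $s$ of $L_g$, we see that it maps $\sA\o_R\Cl(\beta)L_g$ bijectively onto $\sA\o\Lambda(W)g$. Hence $\can$ is bijective. For $\sA=\sH$ this means that $\sH$ has an antipode. Finally, $\sA$ is projective of positive rank over $R$.
\epf

\begin{Thm}\label{classification}
The map $(\beta,L)\mapsto\sA(\beta,L)$ is a natural bijection from $X(R)\times\sGal_R(k[\Gamma])$ to $\sGal_R(\sH)$. Consequently, the bosonization $H$ of $\sH$ satisfies
$$\Gal_R(H)\cong X(R)\times\Gal_R(k[\Gamma\times C_2]).$$
\end{Thm}

\pf
The second assertion follows from the first and Lemma~\ref{boson}, applied to $\sH$ and to $k[\Gamma]$. Let $\sA$ be an $\sH$-Galois object over $R$. We shall construct $\beta$ and $L$ canonically from $\sA$.

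(a) The coalgebra $\sH$ is the direct sum of the subcoalgebras $\sH_g=\Lambda(W)g$. Accordingly $\sA=\bigoplus_g\sA_g$ is a $\Gamma$-graded algebra, and $\can$ restricts to bijections
$$\sA_h\o_R\sA_g\to\sA_{hg}\o\sH_g.$$
By descent, each $\sA_g$ is projective of rank $2^{\dim W}$ over $R$. It also follows that $\sA_1$ is $\Lambda(W)$-Galois and that $1\in\sA_g\sA_{g^{-1}}$.

By Lemma~\ref{descent}~(3), for each $w\in W_R$ there is an odd element $e(w)\in\sA_1$ with $\delta(e(w))=e(w)\o1+1\o w$. It is unique, since there are no nonzero odd coinvariants. The anticommutator of $e(v)$ and $e(w)$ is coinvariant. So \eqref{clifford} holds for a symmetric form $B$ on $W_R$.

(b) Fix $g\in\Gamma$, and assume that $c_g=0$ or that $N^*$ is isotropic for $B$. Then $K=J(c_g)(1\o g)$ is a well-defined invertible element of $\sA_1\o\sH$; in the first case it is $1\o g$. By \eqref{bichar} and \eqref{coproduct},
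$$(\id\o\Delta)(K)=(\delta\o\id)(K)\,(K\o1),\qquad(\id\o\varepsilon)(K)=1.$$
Therefore $\rho(a)=K^{-1}\delta(a)$ is a coaction on $\sA_g$. It takes values in $\sA_g\o\Lambda(W)$, and $\rho(ay)=\rho(a)\delta(y)$ for $y\in\sA_1$. Lemma~\ref{descent}~(1) gives $\sA_g=L_g\o_R\sA_1$, where
$$L_g=\{s\in\sA_g\mid\delta(s)=J(c_g)(s\o g)\}.$$
Comparing ranks, we see that $L_g$ is an invertible $R$-module.

After localizing $R$, let $s$ be a homogeneous generator of $L_g$. Since $1\in\sA_g\sA_{g^{-1}}=s\sA_{g^{-1}}$, we have $ss'=1$ for some $s'\in\sA_{g^{-1}}$. Then $s(s's-1)=0$. As $s$ is a basis of $\sA_g$ over $\sA_1$, it follows that $s$ is invertible.

For $v\in W_R$, the element $x=(-1)^{|s|}s^{-1}e(v)s$ is odd, and by \eqref{conj},
$$\delta(x)=x\o1+1\o\theta_gv,\qquad\text{where }\theta_gv=g^{-1}\cdot(v-c_gB^\flat v).$$
Uniqueness in (a) now gives
\begin{equation}\label{theta}
(-1)^{|s|}s^{-1}e(v)s=e(\theta_gv).
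\end{equation}
In particular, $\theta_g$ preserves $B$.

(c) Apply (b) to the element $z$ of \eqref{scalar}, for which $c_z=0$. The map $\theta_z$ is $\zeta^{-1}$ on $M$ and $\zeta$ on $N^*$. Since $\zeta^2\neq1$, both subspaces are isotropic. So $B=B_\beta$ for a unique linear map $\beta:M_R\to N_R$, and (b) applies to every $g$. As $b_{g^{-1}}=-a_g^{-1}c_g$, we find
$$\theta_gm=(a_{g^{-1}}+b_{g^{-1}}\beta)m,\qquad\theta_g\xi=\xi d_g.$$
The equality $B(\theta_g\xi,\theta_gm)=B(\xi,m)$ is therefore \eqref{riccati} for $g^{-1}$. Thus $\beta\in X(R)$, and \eqref{theta} becomes \eqref{crossed}.

Now \eqref{product} holds in $\sA\o\sH$, so $L_gL_h\subset L_{gh}$. Hence $L=\bigoplus_gL_g$ is $k[\Gamma]$-Galois. We obtain a morphism $\sA(\beta,L)\to\sA$, which is bijective by Lemma~\ref{descent}~(2).

The pair $(\beta,L)$ depends only on the isomorphism class of $\sA$. When the construction is applied to $\sA(\beta,L)$, it returns $(\beta,L)$.
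\epf

\section{Moduli of Galois objects}

We next show that the scheme $X$ can be prescribed. Our first lemma is a variant of Valiant's theorem on the universality of the determinant \cite{Val}.

\begin{Lem}\label{det}
Let $f\in k[x_1,\dots,x_n]$ with $f(0)=1$. For all large $m$ there is a square matrix $D$ of size $mn$, with a zero column in each of its $n$ blocks of $m$ columns, such that
$$f=\det(1-DY),\qquad\text{where }Y=\operatorname{diag}(x_1I_m,\dots,x_nI_m).$$
\end{Lem}

\pf
Write $f=1-\sum_j\lambda_jy_{j1}\cdots y_{jq_j}$, where $q_j\ge1$ and each $y_{ji}$ is one of the variables. Index rows and columns by the pairs $(j,i)$, and let $Y_0=\operatorname{diag}(y_{ji})$. Let $S$ be the nilpotent matrix with entries $1$ in the positions $((j,i),(j,i+1))$ and $0$ elsewhere. Let $v$ be the column with entries $1$ at the indices $(j,q_j)$, and $w$ the row with entries $\lambda_j$ at the indices $(j,1)$, all other entries being $0$. Since $\det(1-SY_0)=1$,
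$$\det\bigl(1-(S+vw)Y_0\bigr)=1-wY_0(1-SY_0)^{-1}v=f.$$
Add zero rows and columns to $S+vw$, and reorder the indices.
\epf

The second lemma is an affine version of Reineke's realization of projective varieties as quiver Grassmannians \cite{R}.

\begin{Lem}\label{quiver}
Let $V\subset\mathbb A^n$ be a closed subscheme containing $0$. There are a finite-dimensional space $T=T_1\oplus T_2$, a subspace $N$, and linear maps $\nu_0,\dots,\nu_n:T_1\to T_2$ with the following property. The set $V(R)$ is in natural bijection with the set of complements of $N_R$ in $T_R$ that are stable under the $\nu_i$ and under the projection $\pi$ onto $T_1$.
\end{Lem}

Here the $\nu_i$ are extended by zero on $T_2$.

\pf
Let $P_d$ be the space of polynomials of degree $\le d$. Choose $d\ge1$ such that $V$ has equations $f_j\in P_d$. Put
$$T_1=\{\varphi\in P_d^*\mid\varphi(f_j)=0\text{ for all }j\},\qquad T_2=P_{d-1}^*,$$
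and $(\nu_i\varphi)(p)=\varphi(x_ip)$, where $x_0=1$. Let $N$ be the sum of the hyperplanes $\varphi(1)=0$ of $T_1$ and $T_2$.

A complement stable under $\pi$ has the form $R\varphi_1\oplus R\varphi_2$ for unique $\varphi_i\in(T_i)_R$ with $\varphi_i(1)=1$. It is stable under the $\nu_i$ if and only if
$$\varphi_1(x_ip)=\varphi_1(x_i)\varphi_2(p)\qquad(0\le i\le n,\ p\in P_{d-1}).$$
The case $i=0$ says that $\varphi_2$ is the restriction of $\varphi_1$. The other cases then say, by induction on the degree, that $\varphi_1$ is evaluation at a point of $R^n$. Finally, $\varphi_1(f_j)=0$ says that this point lies in $V(R)$.
\epf

\begin{Thm}\label{main}
Let $V$ be an affine scheme of finite type over $k$, and let $v_0\in V(k)$. Assume that
\begin{enumerate}
\item[(a)] $V$ is an open subset of an affine space, or
\item[(b)] $k$ has characteristic $p>2$.
\end{enumerate}
Then there are a finite-dimensional Hopf algebra $H$, an integer $r\ge1$, and bijections
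$$\Gal_R(H)\cong V(R)\times H^1(R,\mu_r),$$
natural in $R$, under which the trivial Galois object corresponds to $(v_0,0)$. In particular, $\Gal_k(H)\cong V(k)$. In case {\rm(a)}, $H$ may be taken triangular.
\end{Thm}

\pf
We translate $v_0$ to the origin. It suffices to find $\Gamma,T,M,N$ as in Section~2 such that $X\cong V$, with $M$ corresponding to the origin, and such that $H_2(\Gamma,\mathbb Z)=0$ and $\Gamma^{\rm ab}$ is cyclic of odd order. Indeed, Lemma~\ref{group} then applies to $\Gamma\times C_2$, and we conclude by Theorem~\ref{classification}.

(a) The complement of an affine open subset of $\mathbb A^n$ has pure codimension one. So $V=\{f\ne0\}$ for a polynomial $f$ with $f(0)=1$. Choose $m$ and $D$ as in Lemma~\ref{det}, with $m\ge8$ and $m+1$ invertible in $k$. Let $G$ be the universal central extension of the alternating group on $m+1$ letters. It is finite and perfect, and $H_2(G,\mathbb Z)=0$. Let $E$ be its standard irreducible representation of dimension $m$. Let $\zeta\in k$ be a root of unity of odd order $\ell>1$, and put $\Gamma=G^n\times C_\ell$. By the K\"unneth formula, $H_2(\Gamma,\mathbb Z)=0$ and $\Gamma^{\rm ab}=C_\ell$.

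Let $E_i$ be the space $E$, on which $G^n$ acts through its $i$-th factor and a generator of $C_\ell$ acts by $\zeta$. Choosing bases, we view $D$ as an endomorphism of $E'=E_1\oplus\dots\oplus E_n$. Put
$$T=E'\oplus E',\qquad M=E'\oplus0,\qquad N=\{(Dv,v)\mid v\in E'\}.$$

The image of $k[\Gamma]$ in $\End(E')$ is $\prod_i\End(E_i)$. So a $\Gamma$-stable submodule of $T_R$ has the form $Q=\bigoplus_iE_i\o Q_i$, for submodules $Q_i\subset R^2$. Suppose that $Q$ is complementary to $N_R$. Then the $Q_i$ are direct summands, and the sum of their ranks is $n$. Because of the zero columns of $D$, the space $N$ contains a vector $(0,v)$ with $0\ne v\in E_i$, for each $i$. Hence no fibre of $Q_i$ at a residue field of $R$ contains $(0,1)$. All these fibres are therefore lines, and $Q_i=R\,(1,x_i)$ for a unique $x_i\in R$. Thus $Q=\{(v,Yv)\}$, with $Y$ as in Lemma~\ref{det}.

Conversely, such a submodule is $\Gamma$-stable. It is complementary to $N_R$ if and only if $\left(\begin{smallmatrix}1&D\\Y&1\end{smallmatrix}\right)$ is invertible, that is, if and only if $f(x)\in R^\times$. So $X\cong V$.

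Identify $N$ with $E'$ by the second projection. Then $c_g=g\cdot D-D$, so $\Delta(g)=J(D)^{-1}(g\o g)J(D)$. By \eqref{bichar}, $\sH$ is a Drinfeld twist of the cocommutative Hopf superalgebra $\Lambda(W)\rtimes\Gamma$. Hence $\sH$ and its bosonization are triangular \cite{AEG}.

(b) Take $T$, $N$ and $\nu_i$ from Lemma~\ref{quiver}, and let $M$ be the complement corresponding to the origin. Let $\eta\in k$ be a root of unity of order $\ell'=p^2+p+1$. Let $\zeta$ be a root of unity of odd order $\ell>1$ prime to $\ell'$. Let $s$ act by $1$ on $T_1$ and by $\eta$ on $T_2$, and let $E$ be the $\mathbb F_p[\eta]$-span of the $\nu_i$. Since $s(1+\nu)s^{-1}=1+\eta\nu$ for $\nu\in E$, the operators $1+\nu$, $s$ and $\zeta$ generate a finite group
$$\Gamma\cong E\rtimes C_{\ell\ell'}.$$
It has the same stable submodules as $\pi$ and the $\nu_i$. So $X\cong V$.

As $\eta\ne1$, we have $\Gamma^{\rm ab}=C_{\ell\ell'}$, which has odd order. Since $\ell\ell'$ is prime to $p$, the group $H_2(\Gamma,\mathbb Z)$ is the group of coinvariants of $s$ on $\Lambda^2_{\mathbb F_p}E$. The eigenvalues of $s$ on this space are of the form $\eta^{p^i+p^j}$. None of them is $1$: the order of $p$ modulo $\ell'$ is $3$, so $-1$ is not a power of $p$. Hence $H_2(\Gamma,\mathbb Z)=0$.
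\epf

For $v\in V(R)$ we denote by $A_v$ the Galois object corresponding to $(v,0)$. It is $R[C_2]\o_R\sA(\beta,R[\Gamma])$ for the appropriate $\beta$, so it is free over $R$.

\begin{Cor}\label{meir}
In characteristic zero, every nonempty affine open subset $V$ of an affine space is isomorphic to Meir's variety $X_H$ for some finite-dimensional triangular Hopf algebra $H$.
\end{Cor}

\pf
By definition \cite{Me}, $X_H$ is the quotient by the general linear group of the variety $Y_H$ of Galois structures on $k^{\dim H}$. By Theorem~\ref{main}, the tautological Galois object over $Y_H$ defines an invariant morphism $Y_H\to V$, hence a morphism $X_H\to V$. The free family $A_v$ defines a morphism $V\to Y_H\to X_H$. These two morphisms are inverse to each other on $k$-points, and both varieties are reduced.
\epf

For instance, $X_H$ can be a torus, or a line with any finite set of points removed. So $X_H$ need not be a disjoint union of affine spaces, nor of quotients of affine spaces by finite groups.

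\section{Homotopy}

Theorem~\ref{main} gives $\HH_k(H)\cong\overline V(k)$. Recall that the units of $R[t]$ are constant when $R$ is reduced.

\begin{Expl}
Let $V=\mathbb G_m$. Then the $H$-Galois objects over $k$ form a connected curve, but no two of them are homotopy equivalent: $\HH_k(H)\cong k^\times$. Over $R=k[z,z^{-1}]$ the extensions $A_{z^n}$, $n\in\mathbb Z$, are pairwise inequivalent. Both statements remain true if one allows finite \'etale coverings of the base, as in \cite{K}, because these are reduced. Compare Question~3.8 and Problem~5.1 of \cite{K}.
\end{Expl}

In characteristic zero, Theorem~\ref{main} produces only smooth rational varieties. For homotopy this is no restriction.

\begin{Thm}\label{universal}
Let $V$ be any affine scheme of finite type over $k$, and let $v_0\in V(k)$. There are a finite-dimensional triangular Hopf algebra $H$ and natural maps $V(R)\to\Gal_R(H)$, $v\mapsto A_v$, such that $A_{v_0}=H$ and the induced map
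$$\overline V(R)\to\HH_R(H)$$
is injective for every reduced $R$.
\end{Thm}

\pf
Let $V\subset\mathbb A^n$ have equations $f_1,\dots,f_q$. Then $V$ is a closed subscheme of
$$U=\{(1-f_1)\cdots(1-f_q)\ne0\}.$$
Take $H$ as in Theorem~\ref{main} for $U$. Since homotopy classes commute with products, $\overline U(R)\to\HH_R(H)$ is injective.

Let $R$ be reduced and $x\in U(R[t])$. Each $1-f_j(x)$ is a unit of $R[t]$, hence constant. So if $x(0)$ or $x(1)$ lies in $V(R)$, then $x\in V(R[t])$. Thus a chain of homotopies in $U$ that starts in $V$ stays in $V$, and $\overline V(R)\to\overline U(R)$ is injective.
\epf

Orbits of discrete groups are among the homotopy classes so obtained.

\begin{Lem}\label{orbits}
Let $\Lambda$ be a finitely generated group acting on a torus $\mathbb T$ by automorphisms of varieties. There are an affine variety $V$ and a morphism $\mathbb T\to V$ inducing a bijection $\mathbb T(k)/\Lambda\cong\overline V(k)$.
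\end{Lem}

\pf
Embed $\mathbb T$ as a closed subset of $\mathbb A^n$. Let $g_0=1,g_1,\dots,g_q$ generate $\Lambda$. In $\mathbb A^1\times\mathbb A^n\times\mathbb A^n$, with coordinates $(\tau,y,y')$, let $V$ be the union of the closed subsets
\begin{gather*}
V_0=\{\tau=0,\ y\in\mathbb T\},\qquad V_1=\{\tau=1,\ y'\in\mathbb T\},\\
V'_j=\{y\in\mathbb T,\ y'=g_jy\}\quad(0\le j\le q).
\end{gather*}
We map $\mathbb T$ to $V$ by $y\mapsto(0,y,y)$.

Assign to a point of $V_0$ or $V_j'$ the orbit of $y$, and to a point of $V_1$ the orbit of $y'$. These rules agree on intersections. A morphism $\mathbb A^1\to V$ lands in one of the listed subsets, and every morphism $\mathbb A^1\to\mathbb T$ is constant. So the assigned orbit is a homotopy invariant.

Conversely, we may move $y'$ freely in $V_0$, $y$ in $V_1$, and $\tau$ in $V'_j$. Hence every point of $V$ is homotopy equivalent to one of the form $(0,y,y)$. Moreover, consecutive points of
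$$(0,y,y),\quad(0,y,g_jy),\quad(1,y,g_jy),\quad(1,g_jy,g_jy),\quad(0,g_jy,g_jy)$$
are joined by lines in $V$.
\epf

\begin{Thm}\label{undecidable}
Let $k$ have characteristic zero, and let $\zeta\in k$ be a primitive cube root of unity. There is a finite-dimensional triangular Hopf algebra $H$, defined over $\mathbb Q(\zeta)$, with the following property. No algorithm decides whether an $H$-Galois object over $k$, given by structure constants in $\mathbb Q(\zeta)$, is homotopy equivalent to the trivial one.
\end{Thm}

\pf
By the Novikov-Boone theorem \cite[Chapter~12]{Ro}, there is a finitely presented group $F/K$ with unsolvable word problem. Here $F$ is free of finite rank, and we realize it as a subgroup of $SL_2(\mathbb Z)$. Following Mihailova \cite{Mi}, consider
$$\Lambda=\{(a,b)\in F\times F\mid ab^{-1}\in K\}.$$
It is generated by the pairs $(x,x)$ and $(\rho,1)$, where $x$ runs over the generators and $\rho$ over the relators. It acts on the lattice $M_2(\mathbb Z)$ by $w\mapsto awb^{-1}$, hence on the torus $\mathbb T=\mathbb G_m\o M_2(\mathbb Z)\cong\mathbb G_m^4$. The map $w\mapsto y_w=(2^{w_{ij}})$ from $M_2(\mathbb Z)$ to $\mathbb T(\mathbb Q)$ is injective and equivariant. So, for $w\in F$, the point $y_w$ lies in the orbit of $y_1$ if and only if $w\in K$.

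Let $V$ be given by Lemma~\ref{orbits}, and let $v(w)\in V(\mathbb Q)$ be the image of $y_w$. Apply Theorem~\ref{universal} with $v_0=v(1)$. Then $A_{v(w)}$ is homotopy equivalent to $H$ if and only if $w\in K$.

The variety $V$, the matrix $D$ and the representation $E$ in the proof of Theorem~\ref{main} are defined over $\mathbb Q$, and we may take $\ell=3$. So $H$ is defined over $\mathbb Q(\zeta)$. The structure constants of $A_{v(w)}$ are computed from $w$ by linear algebra over $\mathbb Q(\zeta)$, using \eqref{clifford}, \eqref{crossed} and \eqref{coaction}. An algorithm as in the statement would therefore solve the word problem of $F/K$.
\epf

\begin{Rems}
(1) Isomorphism of Galois objects of a finite-dimensional Hopf algebra is decidable. It amounts to the solvability in $k$ of a finite system of polynomial equations. In this precise sense the classification up to homotopy is harder than the classification up to isomorphism.

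(2) Let $k=\mathbb C$, and let $\Lambda$ act on $\mathbb G_m$ through multiplication by $2$ and $3$. This action is ergodic on the positive real numbers. So for the resulting $H$, no real-valued Borel function of the structure constants is a complete homotopy invariant.
\end{Rems}

We now compare with topology, over $k=\mathbb C$. For a nonempty finite simplicial complex $K$ with vertex set $I$, let $K^{\rm alg}\subset\mathbb A^I$ be the variety of points whose coordinates have sum $1$ and whose support is a simplex of $K$. Let $\mathbb C[K]$ be its coordinate ring (see \cite{CT} for the use of such rings in algebraic homotopy theory). A simplicial map $L\to K$ extends affinely to a morphism $L^{\rm alg}\to K^{\rm alg}$. Let $L_n$ be the $n$-th barycentric subdivision of $L$, and choose simplicial approximations $L_{n+1}\to L_n$ of the identity.

\begin{Cor}
For every such $K$ there is a finite-dimensional complex triangular Hopf algebra $H$ such that, for every finite simplicial complex $L$, the set of homotopy classes of continuous maps $|L|\to|K|$ embeds into $\varinjlim_n\HH_{\mathbb C[L_n]}(H)$.
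\end{Cor}

\pf
Apply Theorem~\ref{universal} to $V=K^{\rm alg}$. Contiguous simplicial maps $\varphi,\psi:L_n\to K$ are joined in $V(\mathbb C[L_n][t])$ by $(1-t)\varphi+t\psi$. The set of homotopy classes of maps $|L|\to|K|$ is the direct limit of the sets of contiguity classes \cite[Chapter~3, Section~5]{Sp}. So it maps to $\varinjlim_n\overline V(\mathbb C[L_n])$.

This map is injective. Indeed, a morphism $L_n^{\rm alg}\times\mathbb A^1\to V$ restricts to a continuous map $|L_n|\times[0,1]\to V(\mathbb C)$, and $(z_i)\mapsto(|z_i|/\sum_j|z_j|)$ retracts $V(\mathbb C)$ onto $|K|$.
\epf

\section{Examples from pointed Hopf algebras}

The last remark of \cite{KS} asks for pointed Hopf algebras that are not twists of graded ones. We show that pointed Hopf algebras can have arbitrarily complicated homotopy classes of Galois objects. To this end we replace the group of Section~2 by a Lie algebra. The resulting comultiplication is a super analogue of those in \cite{WZZ}.

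\begin{Thm}\label{pointed}
Let $V$ be a nonempty affine scheme of finite type over $k$. There is a Noetherian pointed Hopf algebra $H$ whose group of group-like elements is $C_2$, and which is finite-dimensional if $k$ has positive characteristic, such that the functor $V$ is a retract of $R\mapsto\Gal_R(H)$. In particular, $\overline V(R)$ is a retract of $\HH_R(H)$ for all $R$.
\end{Thm}

\pf
Take $T$, $M$, $N$ as in part (b) of the proof of Theorem~\ref{main}. Let $\mathfrak g\subset\End(T)$ be the Lie algebra spanned by $\id$, $\pi$ and the $\nu_i$. In characteristic $p$ it is closed under $p$-th powers. Let $\mathsf U$ be its enveloping algebra in characteristic zero, and its restricted enveloping algebra in characteristic $p$. Write $a_x,b_x,d_x$ for the blocks of $x\in\mathfrak g$. By Lemma~\ref{quiver}, $V(R)$ is the set of $\beta:M_R\to N_R$ with
\begin{equation}\label{liericcati}
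d_x\beta=\beta(a_x+b_x\beta)\quad\text{for all }x\in\mathfrak g.
\end{equation}

(a) For such a $\beta$, let $\mathfrak g$ act on $W_R$ by $x*m=(a_x+b_x\beta)m$ and $x*\xi=-\xi d_x$. These are the actions on the graph of $\beta$ and on $(T/M)^*$. They are skew for $B_\beta$ by \eqref{liericcati}. So we may form the smash product $\sA_\beta=\Cl(\beta)\#\mathsf U$. For $\beta=0$ and $R=k$ we write $x\cdot v$ for the action and $\sH$ for the smash product. Then $x*v=x\cdot v+b_xB_\beta^\flat v$.

Let $j$ be the linear map on $\Hom(N,M)$ with $j(m\xi)=-e(\xi)\o m$. Define $\delta:\sA_\beta\to\sA_\beta\o\sH$ by
\begin{equation}\label{liecoaction}
\delta(e(v))=e(v)\o1+1\o v,\qquad\delta(x)=x\o1+1\o x+j(b_x).
\end{equation}
By \eqref{bracket}, $[\delta(x),\delta(e(v))]=\delta(e(x*v))$. The elements $j(b)$ commute with one another, and
$$[x\o1+1\o x,\,j(b)]=j(x\cdot b),\qquad\text{where }x\cdot b=a_xb-bd_x.$$
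Since $b_{[x,y]}=x\cdot b_y-y\cdot b_x$, we get $[\delta(x),\delta(y)]=\delta([x,y])$. In characteristic $p$ we have $j(b)^p=0$, because $j(b)$ is a sum of commuting elements of square zero. Also
$$(x\,\cdot\,)^{p-1}b_x=\sum_{i=0}^{p-1}a_x^i\,b_x\,d_x^{p-1-i}=b_{x^p}.$$
So Jacobson's formula gives $\delta(x)^p=\delta(x^p)$. Thus $\delta$ is an algebra map. For $\beta=0$ it defines a comultiplication $\Delta$ on $\sH$, and coassociativity of $\Delta$ and $\delta$ is immediate on the generators.

Filter these algebras by giving $W$ degree $1$ and $\mathfrak g$ degree $3$. Then $\operatorname{gr}\sH$ is the tensor product of $\Lambda(W)$ with a polynomial algebra, truncated in characteristic $p$, and its generators are primitive. Moreover $\operatorname{gr}\sA_\beta=R\o\operatorname{gr}\sH$ as a comodule algebra. Hence $\sH$ is a connected Noetherian Hopf superalgebra and $\sA_\beta$ is $\sH$-Galois. The bosonization $H$ of $\sH$ is pointed with group $C_2$.

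(b) By Lemma~\ref{boson}, it remains to construct a natural left inverse of $\beta\mapsto\sA_\beta$. Let $\sA$ be $\sH$-Galois over $R$. Apply Lemma~\ref{descent}~(3) to $C=k\oplus W\oplus\mathfrak g$, and let $e$ be the restriction of $\gamma$ to $W$. As in the proof of Theorem~\ref{classification}, $e$ is unique and satisfies \eqref{clifford} for a form $B$.

For $x\in\mathfrak g$ and $v\in W_R$, the element $y=[\gamma(x),e(v)]$ is odd. By \eqref{bracket} and \eqref{liecoaction},
$$\delta(y)=y\o1+1\o(x\cdot v+b_xB^\flat v).$$
So $y=e(x\cdot v+b_xB^\flat v)$. As $[\gamma(x),-]$ is a derivation, the map $v\mapsto x\cdot v+b_xB^\flat v$ is skew for $B$. For $x=\id$ this map is $1$ on $M$ and $-1$ on $N^*$. Hence both subspaces are isotropic, and $B=B_\beta$ for a unique $\beta$. Skewness for general $x$ is then \eqref{liericcati}. The map $\sA\mapsto\beta$ is the required left inverse.
\epf

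\begin{Rems}
(1) Take $V=\mathbb G_m$. Then $\HH_k(H)$ is infinite, whereas $\HH_k(k[C_2])$ has one element. By \cite[Propositions~1.6, 2.5 and Corollary~2.9]{KS}, $H$ is not a 2-cocycle twist of any $\mathbb N$-graded Hopf algebra whose part of degree zero is a group algebra.

(2) Theorem~\ref{main} does not determine which varieties occur as $X_H$ in characteristic zero. We do not know whether, for every finite-dimensional complex Hopf algebra $H$, the components of $X_H$ are unirational with at most finite quotient singularities. A positive answer would be a natural substitute for Meir's conjecture. By Theorem~\ref{main}, the analogous statement is false in every odd characteristic.
\end{Rems}

\end{document}
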